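\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\title{Smaller ordered orthogonal arrays over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Wei\ss{} obtained ordered orthogonal arrays of strength $t$ with $n$ blocks on $q$ symbols having at most $(cq(n+t)/t)^{ct}$ rows. We reduce this to $(cq(n+t)/t)^{t}\log^2(qn)$ for all parameters, and the exponent $t$ cannot be lowered. For $t\ge n$, the minimum size is determined up to a factor $c^t$, uniformly in $q$. The proof rounds a fractional array in stages.
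\end{abstract}
\maketitle

\section{Introduction}

Consider an array on $q$ symbols whose $nr$ columns are arranged in $n$ blocks of $r$ ordered columns. Call a set of columns an \emph{ideal} if it meets each block in an initial segment. The array is a \emph{$t$-$(q,n,r,\lambda)$ ordered orthogonal array} if its restriction to each ideal of size $t$ has every $t$-tuple as a row exactly $\lambda$ times. It then has \emph{strength} $t$, \emph{index} $\lambda$, and \emph{size} $\lambda q^t$. Rows may be repeated. For $r=1$ these are the classical orthogonal arrays~\cite{HSS}. For $r=t$ and $\lambda=q^u$ they are equivalent to $(u,u+t,n)$-nets in base $q$, as shown by Lawrence~\cite{Law} and Mullen and Schmid~\cite{MS}.

Throughout, $q\ge2$ and $1\le t\le nr$, logarithms are natural, and $c$ stands for a positive absolute constant that may change from one occurrence to the next. Write $N(q,n,r,t)$ for the least size of a $t$-$(q,n,r,\lambda)$ ordered orthogonal array with $\lambda\ge1$. The definition and the Rao bound~\cite{Rao} give
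\begin{equation}\label{eq:lower}
N(q,n,r,t)\ge\max\Big\{q^t,\ \Big(\frac{qn}{t}\Big)^{\lfloor t/2\rfloor}\Big\}.
\end{equation}
Using a theorem of Kuperberg, Lovett, and Peled~\cite{KLP}, who had treated the case $r=1$, Schmidt and Wei\ss~\cite{SW} proved that
\begin{equation}\label{eq:SW}
N(q,n,r,t)\le\Big(\frac{cq(n+t)}{t}\Big)^{ct}.
\end{equation}
Their argument gives an exponent of about $8t$ and, unlike ours, produces distinct rows. For $r=1$, Harvey and Sahami~\cite{HS} found explicit arrays with exponent $35t$, and also arrays of index $p^t$ for every prime $p>n$ with $p\equiv1\pmod q$. Their method always uses more than $q^{2t}$ rows.

More is known when $q$ is a prime power. The Gilbert--Varshamov argument~\cite{RT},~\cite{BES} shows that every power of $q$ that is at least $\binom{n+t-1}{t}$ occurs as an index. One can reach other alphabets by taking products, but the binomial coefficient is then paid once for each prime divisor of $q$. For arbitrary $q$, there are also arrays of index $q^{O(n)}$ coming from nets~\cite{NX}, and arrays of index $1$ once $q$ is sufficiently large in terms of the other parameters~\cite{Kee}.

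Our main result is that the binomial coefficient has to be paid only once, whatever the alphabet.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that a $t$-$(q,n,r,\lambda)$ ordered orthogonal array exists for every integer
\[
\lambda\ge c\,2^{\min(n,t)}\,t^4\binom{n+t-1}{t}\min\{n,\log(qn)\}^2.
\]
\end{thm}

Since $\binom{n+t}{t}$ is at most $(e(n+t)/t)^t$ and also at most $(e(n+t)/n)^n$, we obtain the following bounds.

\begin{cor}\label{cor:main}
For all parameters, we have
\begin{equation}\label{eq:upper}
N(q,n,r,t)\le\Big(\frac{cq(n+t)}{t}\Big)^{t}\log^2(qn),
\end{equation}
and the logarithmic factor can be omitted if $t\ge\log n$ or $t\ge\log\log(qn)$. For $t\ge n$, we have
\begin{equation}\label{eq:larget}
q^t\le N(q,n,r,t)\le q^t\Big(\frac{ct}{n}\Big)^{n+4}.
\end{equation}
\end{cor}

Thus, for every $\varepsilon>0$, the exponent $ct$ in~\eqref{eq:SW} can be replaced by $t+\varepsilon$, with the remaining constant depending only on $\varepsilon$. No exponent smaller than $t$ is possible, as we see by letting $q\to\infty$ in~\eqref{eq:lower}.

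It was left open in~\cite{SW} how well~\eqref{eq:SW} is matched by the lower bound of Martin and Stinson~\cite{MSt} when $t$ is large compared to $n$. By~\eqref{eq:larget}, the trivial lower bound $q^t$ is already close to the truth in this range. Indeed, the ratio $N(q,n,r,t)^{1/t}/q$ is bounded for $t\ge n$ and tends to $1$ as $t/n\to\infty$, uniformly in $q$.

At the other extreme, where only $n$ grows, a short algebraic argument removes the logarithm from~\eqref{eq:upper} and saves a further factor of $n$. It refines the construction in~\cite{HS}.

\begin{thm}\label{thm:alg}
Let $p\ge nr$ be a prime power with $p\equiv1\pmod q$. Then there is a $t$-$(q,n,r,\lambda)$ ordered orthogonal array with $\lambda=(p^t-1)/(p-1)$. In particular, for fixed $q,r,t$ and $n\to\infty$,
\[
N(q,n,r,t)\le(1+o(1))\,q^t(nr)^{t-1}.
\]
\end{thm}

These results do not close the gap to the Rao bound. For fixed $q,r$ and $t\ge3$, they leave the exponent of $n$ between $\lfloor t/2\rfloor$ and $t-1$. For $r=1$ this is part of~\cite[Research Problem~2.33]{HSS}; see~\cite{Yek} for recent work on the analogous question for codes. We also do not know whether the logarithm in~\eqref{eq:upper} can always be omitted.

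The proof of Theorem~\ref{thm:main} does not use the theorem in~\cite{KLP}. We start from an array with real multiplicities and round them to integers. The error is written as a real combination of certain signed cubes, whose coefficients are rounded in turn. This is repeated with finer cubes until no error remains. The rows needed to subtract the cubes are set aside in advance. Such cubes are familiar from the work of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wil} on signed designs, and reserving structures to remove an error in stages is the idea behind iterative absorption~\cite{GKLO}. The bound comes from the fact that each stage needs only a small random sample of cubes.

Section~\ref{sec:sampling} contains the sampling lemma. Theorems~\ref{thm:main} and~\ref{thm:alg} are proved in Sections~\ref{sec:main} and~\ref{sec:alg}.

\section{A sampling lemma}\label{sec:sampling}

For a measure $\nu$ and a real function $w$ on a finite set $T$, write $\nu(w)=\sum_{\tau\in T}\nu(\tau)w(\tau)$. The following lemma is a variant of Talagrand's theorem on subspaces of $L_1$~\cite{Tal}; see~\cite{DKT} for a version with equal weights. Since we also need invariance under a group and control of signed averages, we include a proof, which follows Talagrand's idea.

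\begin{lem}\label{lem:sampling}
There is an absolute constant $c_0$ with the following property. Let a finite group act on a nonempty finite set $T$. Let $W$ be an invariant space of real functions on $T$ with $\dim W\le d$, where $d\ge2$, and let $\nu'$ be an invariant measure on $T$ of mass at most $1/2$. Put $K=\lceil c_0d\log d\rceil$. Then there are an invariant probability measure $\nu\ge\nu'$ and a family $F$ of $K$ elements of $T$, possibly with repetitions, such that every nonzero $w\in W$ satisfies $\nu(\abs w)>0$ and
\begin{gather}
\frac34\,\nu(\abs w)\le\frac1K\sum_{\tau\in F}\abs{w(\tau)}\le\frac54\,\nu(\abs w),\label{eq:abs}\\
\bigg\lvert\frac1K\sum_{\tau\in F}w(\tau)-\nu(w)\bigg\rvert\le\frac14\,\nu(\abs w).\label{eq:lin}
\end{gather}
\end{lem}

\begin{proof}
We may assume that $W\ne0$. Following Kiefer and Wolfowitz~\cite{KW}, choose a probability measure $\pi$ on $T$ that maximises the Gram determinant in $L_2(\pi)$ of a fixed basis of $W$. The maximum is positive. Let $\varphi(\tau)$ be the vector of values at $\tau$ of a basis of $W$ that is orthonormal in $L_2(\pi)$. By maximality, the derivative of
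\[
\det\big((1-\theta)\mathrm{Id}+\theta\varphi(\tau)\varphi(\tau)^{\mathsf T}\big)
\]
at $\theta=0$ is nonpositive. This derivative is $\norm{\varphi(\tau)}_2^2-\dim W$, so $\norm w_\infty^2\le d\,\pi(w^2)$ for all $w\in W$. Since $W$ is invariant, the last inequality persists when $\pi$ is replaced by its average over the group, and we make this replacement. Put $\nu=\nu'+(1-\nu'(T))\pi$. Then
\begin{equation}\label{eq:nik}
\norm w_\infty^2\le2d\,\nu(w^2)\quad\text{and hence}\quad\norm w_\infty\le2d\,\nu(\abs w)\qquad\text{for }w\in W.
\end{equation}

Draw $\tau_1,\dots,\tau_K$ independently from $\nu$ and let $\nu_K$ be their empirical measure. Put $B=\{w\in W:\nu(\abs w)\le1\}$ and
\[
\delta=\sup_{w\in B}\abs{\nu_K(w^+)-\nu(w^+)},\qquad\text{where }w^+=\max(w,0).
\]
Since $w=w^+-(-w)^+$ and $\abs w=w^++(-w)^+$, it suffices to show that $\EE\delta\le1/8$. Note that $\nu_K(\abs w)\le\min(1+2\delta,2d)$ for $w\in B$.

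Let $\epsilon\in\{-1,1\}^K$ be uniformly random and independent of the sample. Symmetrisation and the contraction principle~\cite[Lemma~6.3 and Theorem~4.12]{LT} give, respectively, the two inequalities
\[
\EE\delta\le\frac2K\,\EE\sup_{w\in B}\Big\lvert\sum_i\epsilon_iw^+(\tau_i)\Big\rvert\le\frac4K\,\EE\sup_{w\in B}\Big\lvert\sum_i\epsilon_iw(\tau_i)\Big\rvert.
\]
Let $P$ be the orthogonal projection of $\RR^K$ onto $\{(w(\tau_i))_i:w\in W\}$. The last sum is unchanged when $\epsilon$ is replaced by $P\epsilon$. Therefore
\[
\EE\delta\le4\,\EE\big[\norm{P\epsilon}_\infty\min(1+2\delta,2d)\big].
\]
Given the sample, $(P\epsilon)_i$ is a Rademacher sum of variance $P_{ii}\le1$, so the conditional expectation of $\norm{P\epsilon}_\infty$ is at most $(2\log(2K)\max_iP_{ii})^{1/2}$.

We now use the matrix Chernoff bound~\cite[Theorem~1.1]{Tro}: if independent positive semidefinite matrices of order at most $d$ have norm at most $2d$ and their sum has expectation $K\cdot\mathrm{Id}$, then the sum has an eigenvalue below $K/2$ with probability at most $de^{-K/(16d)}$. By~\eqref{eq:nik}, this applies to the quadratic forms $w\mapsto w(\tau_i)^2$ on $W\subseteq L_2(\nu)$. Outside the exceptional event, all $w\in W$ satisfy
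\[
w(\tau_i)^2\le2d\,\nu(w^2)\le\frac{4d}K\sum_{k}w(\tau_k)^2,
\]
which means that $P_{ii}\le4d/K$ for all $i$. Altogether,
\[
\EE\delta\le4\sqrt{2\log(2K)}\,\Big(\sqrt{4d/K}\,(1+2\EE\delta)+2d^2e^{-K/(16d)}\Big).
\]
If $c_0$ is large enough, the right-hand side is at most $\frac1{20}(1+2\EE\delta)+\frac1{20}$ for all $d\ge2$. Hence $\EE\delta\le1/9$.
\end{proof}

We shall turn the lower bound in~\eqref{eq:abs} into bounded coefficients by the following standard duality.

\begin{lem}\label{lem:dual}
Let $\rho,\tau_1,\dots,\tau_K$ be linear functionals on a real vector space $V$ and let $C\ge0$. If $\abs{\rho(f)}\le C\sum_i\abs{\tau_i(f)}$ for all $f\in V$, then $\rho=\sum_i\beta_i\tau_i$ for some $\beta_i\in[-C,C]$.
\end{lem}

\begin{proof}
The rule $(\tau_i(f))_i\mapsto\rho(f)$ defines a functional of norm at most $C$ on a subspace of $\ell_1^K$. Extend it to $\ell_1^K$ by the Hahn--Banach theorem.
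\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Only the first $t$ columns of each block are constrained, so we may assume that $r\le t$. Put
\[
s=\min(n,t),\qquad D=2q^t\binom{n+t-1}{t},\qquad L=\lceil\log_2(qnr)\rceil.
\]
Let $\Gamma$ be the set of columns and let $\J$ be the set of ideals of size at most $t$. There are at most $\binom{n+j-1}{j}\le\binom{n+t-1}{t}$ ideals of each size $j\le t$, so $\sum_{J\in\J}q^{\abs J}\le D$.

For $I\subseteq\Gamma$, let $\gen I$ be the smallest ideal containing $I$, and call $\wt(I)=\abs{\gen I}$ the \emph{weight} of $I$. An \emph{antichain} is a set with at most one column from each block. The map $I\mapsto\gen I$ is a bijection from antichains to ideals, and an antichain of weight at most $t$ has at most $s$ elements.

Let $X=\ZZ_q^\Gamma$, and let $V$ be the real span of the functions on $X$ that depend only on the coordinates in some $J\in\J$. Then $V$ is translation invariant and $\dim V\le D$. We work in the group algebra $\RR[X]$, with basis elements $[x]$ satisfying $[x][y]=[x+y]$ and $[0]=1$. For $z=\sum_xz_x[x]$, write $z(f)=\sum_xz_xf(x)$.

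Restriction to $J$ induces a ring homomorphism $\pr_J\colon\RR[X]\to\RR[\ZZ_q^J]$. Write $z\equiv z'$ if $\pr_Jz=\pr_Jz'$ for all $J\in\J$, or equivalently, if $z(f)=z'(f)$ for all $f\in V$. Say that $z$ has \emph{integer marginals} if $\pr_Jz$ has integer coefficients for all $J\in\J$. Let $\mu=\abs X^{-1}\sum_x[x]$ and $M=\lambda q^t$. Our task is to find $Y\in\RR[X]$ with nonnegative integer coefficients such that $Y\equiv M\mu$.

\subsection*{The stages}
Let $e_u$ be the unit vector of the column $u$, and put
\[
\Delta_I=\prod_{u\in I}([e_u]-1).
\]
Observe that
\begin{equation}\label{eq:kill}
\pr_J\Delta_I=0\quad\text{unless }I\subseteq J.
\end{equation}
We use two kinds of signed cubes. In both, $x\in X$ and $I$ is an antichain of weight at most $t$.
\begin{itemize}
\item Let $A_0$ be the set of pairs $(x,\emptyset)$. For $1\le j\le t$, let $A_j$ be the set of pairs $(x,I)$ with $\wt(I)\ge j$. The \emph{value} of $(x,I)$ is $[x]\Delta_I$. Two pairs in $A_j$ are in the same \emph{class} if they have the same $I$ and their points agree on $\gen I$. There are at most $D$ classes.
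\item For $1\le j\le t$ and $0\le k\le L$, let $B_{j,k}$ be the set of triples $(x,I,v)$ such that $v\in\ZZ_{\ge0}^\Gamma$ satisfies $1\le\norm v_1\le2^k$, and every $u$ in the support of $v$ satisfies $u\notin\gen I$ and $\wt(I\cup\{u\})\ge j$. The \emph{value} of $(x,I,v)$ is $[x]\Delta_I([v]-1)$, where $v$ is read modulo $q$.
\end{itemize}
These sets are nonempty because there is an ideal of size $t$. The group $X$ acts on each of them by translating $x$. We use the same letter $\tau$ for a cube and its value.

Let $T_0,T_1,\dots,T_m$, where $m=t(L+2)$, be the sequence of \emph{stages}
\[
A_0,\quad B_{1,L},\dots,B_{1,0},A_1,\quad B_{2,L},\dots,B_{2,0},A_2,\quad\dots,\quad B_{t,L},\dots,B_{t,0},A_t.
\]
To each cube $\tau$ in a given stage we attach two further elements of $\RR[X]$. The first is the sum $\hat\tau$ of its vertices, obtained by replacing each factor $[\,\cdot\,]-1$ in its value by $[\,\cdot\,]+1$. The coefficients of $\hat\tau$ sum to at most $2^{s+1}$, and those of $\hat\tau\pm\tau$ are nonnegative integers. The second is its \emph{remainder}
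\[
\tilde\tau=\begin{cases}\tau(1-\mu_I)&\text{if the stage is $A_j$ and $\tau=(x,I)$ with $\wt(I)=j$},\\ \tau&\text{otherwise},\end{cases}
\]
where $\mu_I$ is the average of $[v]$ over all $v\in X$ that vanish on $\gen I$. Both constructions commute with translations.

\subsection*{Splitting}
We first show that remainders can be passed on to the next stage.

\begin{lem}\label{lem:split}
For $0\le i<m$, there are real numbers $a(\tau,\sigma)$, unchanged under simultaneous translation of $\tau\in T_i$ and $\sigma\in T_{i+1}$, such that
\[
\tilde\tau\equiv\sum_{\sigma\in T_{i+1}}a(\tau,\sigma)\,\sigma\quad\text{and}\quad\sum_{\sigma\in T_{i+1}}\abs{a(\tau,\sigma)}\le2\qquad\text{for all }\tau\in T_i.
\]
Moreover, $\tilde\tau\equiv0$ for all $\tau\in T_m$.
\end{lem}

\begin{proof}
All choices below are made independently of $x$, which ensures the invariance.

Let $\tau=(x,I)\in A_j$ with $j<t$. If $\wt(I)>j$, pick $u\in I$. Then $\tilde\tau$ is the value of $(x,I\setminus\{u\},e_u)\in B_{j+1,L}$. If $\wt(I)=j$, then $-\tilde\tau$ is the average of $[x]\Delta_I([v]-1)$ over the vectors $v\in\{0,\dots,q-1\}^\Gamma$ that vanish on $\gen I$. The term $v=0$ is zero, and every other term is the value of a cube in $B_{j+1,L}$.

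Let $\tau=(x,I,v)\in B_{j,k}$ with $k\ge1$. Write $v=v'+v''$, where $v',v''\in\ZZ_{\ge0}^\Gamma$ have $\ell_1$-norm at most $2^{k-1}$. Then
\[
\tau=[x]\Delta_I([v']-1)+[x+v']\Delta_I([v'']-1),
\]
and each summand is either zero or the value of a cube in $B_{j,k-1}$.

Let $\tau=(x,I,e_u)\in B_{j,0}$, so that $\tau=[x]\Delta_{I\cup\{u\}}$. If $\wt(I\cup\{u\})>t$, then $\tau\equiv0$ by~\eqref{eq:kill}. Suppose that this weight is at most $t$. If $I\cup\{u\}$ is an antichain, then $\tau$ is the value of a cube in $A_j$. If not, some $u'\in I$ precedes $u$ in its block. In that case $I'=(I\setminus\{u'\})\cup\{u\}$ is an antichain of the same weight as $I\cup\{u\}$, and
\[
\tau=[x+e_{u'}]\Delta_{I'}-[x]\Delta_{I'}
\]
is a difference of two cubes in $A_j$.

Finally, let $\tau=(x,I)\in A_t$ and $J\in\J$. If $I\not\subseteq J$, then $\pr_J\tilde\tau=0$ by~\eqref{eq:kill}. Otherwise $J=\gen I$, and then $\pr_J(1-\mu_I)=0$.
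\end{proof}

\subsection*{Rounding}
Call a finite family in $A_j$ \emph{complete} if it meets every class. Every finite family in $B_{j,k}$ is regarded as complete. Repeated members of a family carry separate coefficients.

\begin{lem}\label{lem:round}
Let $F$ be a complete family in one of the stages, and let $\beta_\tau$ be real numbers such that $z=\sum_{\tau\in F}\beta_\tau\tau$ has integer marginals. Then there are integers $b_\tau$ with $\abs{\beta_\tau-b_\tau}\le s$ such that
\[
z=\sum_{\tau\in F}b_\tau\tau+\sum_{\tau\in F}(\beta_\tau-b_\tau)\tilde\tau.
\]
\end{lem}

\begin{proof}
For the cubes whose remainder is $\tau$ by definition, let $b_\tau$ be an integer nearest to $\beta_\tau$. It remains to treat, in stage $A_j$, the subfamily $F_I$ of cubes with a given antichain $I=\{u_1,\dots,u_h\}$ of weight $j$. Put $J=\gen I$. For $y\in\ZZ_q^J$, let $\gamma(y)$ be the sum of $\beta_\tau$ over the members $\tau=(x,I)$ of $F$ with $x|_J=y$. Identify $\gamma$ with $\sum_y\gamma(y)[y]$.

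No other antichain of weight at least $j$ is contained in $J$, so~\eqref{eq:kill} gives $\pr_Jz=\gamma\Delta_I$. Hence the mixed differences of $\gamma$ in the directions $u_1,\dots,u_h$ are integers. Let $Q_i$ be the operator on functions that substitutes $0$ for the variable $y_{u_i}$. Then $\gamma=\gamma_0+\gamma_1+\dots+\gamma_h$, where
\[
\gamma_0=(1-Q_1)\cdots(1-Q_h)\gamma,\qquad\gamma_i=Q_i(1-Q_1)\cdots(1-Q_{i-1})\gamma\quad(i\ge1).
\]
By telescoping in each direction, every value of $\gamma_0$ is a sum of mixed differences of $\gamma$, and is therefore an integer. For $i\ge1$, the function $\gamma_i$ does not depend on $y_{u_i}$, and neither does $\gamma_i'=\lfloor\gamma_i+1/2\rfloor$. Thus both are annihilated by $\Delta_I$. The integer-valued function $\gamma'=\gamma_0+\gamma_1'+\dots+\gamma_h'$ therefore satisfies
\[
(\gamma-\gamma')\Delta_I=0\quad\text{and}\quad\norm{\gamma-\gamma'}_\infty\le h/2\le s/2.
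\]

For each $y$, list the coefficients that sum to $\gamma(y)$. The list is nonempty because $F$ is complete. Round its proper partial sums to nearest integers and replace its total by $\gamma'(y)$. Taking successive differences gives integers $b_\tau$ with sum $\gamma'(y)$ and $\abs{\beta_\tau-b_\tau}\le1/2+s/2\le s$.

Now $z_I=\sum_{\tau\in F_I}(\beta_\tau-b_\tau)\tau$ satisfies $\pr_Jz_I=(\gamma-\gamma')\Delta_I=0$. Since $[x]\mu_I$ depends only on $x|_J$, it follows that $z_I\mu_I=0$. Hence
\[
z_I=z_I(1-\mu_I)=\sum_{\tau\in F_I}(\beta_\tau-b_\tau)\tilde\tau.\qedhere
\]
\end{proof}

\subsection*{The reserved rows}
Let $W_i$ be the space of functions on $T_i$ spanned by
\[
\tau\mapsto\tau(f),\qquad\tau\mapsto\tilde\tau(f),\qquad\tau\mapsto\hat\tau(f)\qquad(f\in V)
\]
and, if $T_i$ is one of the sets $A_j$, by the indicator functions of the classes. This space is translation invariant and has dimension at most $d=4D$.

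Apply Lemma~\ref{lem:sampling} successively to $W_0,\dots,W_m$, taking $\nu_0'=0$ and
\[
\nu_{i+1}'(\sigma)=\frac14\sum_{\tau\in T_i}\nu_i(\tau)\abs{a(\tau,\sigma)},
\]
where $\nu_i$ is the measure obtained in the previous step. By Lemma~\ref{lem:split}, the measure $\nu_{i+1}'$ is invariant and has mass at most $1/2$. We obtain families $F_0,\dots,F_m$, each of size $K\le cD\log D$. They are complete, by~\eqref{eq:abs} applied to the indicator functions of the classes. For $i<m$ and $f\in V$, Lemma~\ref{lem:split} and~\eqref{eq:abs} give
\begin{equation}\label{eq:chain}
\begin{split}
\sum_{\tau\in F_i}\abs{\tilde\tau(f)}&\le\frac{5K}4\sum_{\tau\in T_i}\nu_i(\tau)\abs{\tilde\tau(f)}\\
&\le5K\sum_{\sigma\in T_{i+1}}\nu_{i+1}(\sigma)\abs{\sigma(f)}\le7\sum_{\sigma\in F_{i+1}}\abs{\sigma(f)}.
\end{split}
\end{equation}

The rows that we set aside are
\[
R=8s\sum_{i=1}^m\sum_{\tau\in F_i}\hat\tau.
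\]
Since $\nu_i$ is invariant, $\sum_\tau\nu_i(\tau)\hat\tau$ equals $\kappa_i\mu$ for some $\kappa_i\le2^{s+1}$. Using~\eqref{eq:abs} and $\abs{\hat\tau(f)}\le\hat\tau(\abs f)$, we find that
\begin{equation}\label{eq:R}
\abs{R(f)}\le20\,s\,m\,2^sK\,\mu(\abs f)\qquad\text{for all }f\in V.
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:main}}
We first construct the array under the assumption
\begin{equation}\label{eq:M}
M\ge160\,s\,m\,2^sK.
\end{equation}
Put $\rho_0=M\mu-R$. This element has integer marginals because $q^t$ divides $M$. Identify $T_0$ with $X$. The invariant measure $\nu_0$ is then uniform, so~\eqref{eq:lin}, \eqref{eq:R}, and~\eqref{eq:abs} give
\[
\bigg\lvert\rho_0(f)-\frac MK\sum_{x\in F_0}f(x)\bigg\rvert\le\Big(\frac M4+\frac M8\Big)\mu(\abs f)\le\frac M{2K}\sum_{x\in F_0}\abs{f(x)}
\]
for all $f\in V$. By Lemma~\ref{lem:dual}, we have $\rho_0\equiv\sum_{\tau\in F_0}\beta_\tau\tau$ with all $\beta_\tau\ge M/(2K)\ge s$.

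Suppose inductively that $\rho_i$ has integer marginals and that $\rho_i\equiv\sum_{\tau\in F_i}\beta_\tau\tau$. Take the integers $b_\tau$ from Lemma~\ref{lem:round} and put
\[
\rho_{i+1}=\rho_i-\sum_{\tau\in F_i}b_\tau\tau.
\]
Then $\rho_{i+1}$ has integer marginals, and
\[
\abs{\rho_{i+1}(f)}\le s\sum_{\tau\in F_i}\abs{\tilde\tau(f)}\qquad\text{for all }f\in V.
\]
If $i<m$, then~\eqref{eq:chain} and Lemma~\ref{lem:dual} show that $\rho_{i+1}\equiv\sum_{\sigma\in F_{i+1}}\beta_\sigma\sigma$ with $\abs{\beta_\sigma}\le7s$, and the induction continues. If $i=m$, then $\rho_{m+1}\equiv0$ by Lemma~\ref{lem:split}. Consequently
\[
Y=\sum_{\tau\in F_0}b_\tau\tau+\sum_{i=1}^m\sum_{\tau\in F_i}(8s\hat\tau+b_\tau\tau)
\]
satisfies $Y\equiv M\mu$. We have $b_\tau\ge0$ on $F_0$ and $\abs{b_\tau}\le8s$ on $F_1,\dots,F_m$. Hence the coefficients of $Y$ are nonnegative integers, and $Y$ is the required array.

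Since $r\le t$, we have $m\le ct\log(qnt)\le ct^2\log(qn)$. Also $D\le2(qn)^t$, so $K\le cDt\log(qn)$. Together with $s\le t$, this shows that~\eqref{eq:M} holds whenever
\begin{equation}\label{eq:lambda}
\lambda\ge c\,2^st^4\binom{n+t-1}{t}\log^2(qn).
\end{equation}

It remains to replace $\log(qn)$ by $\min\{n,\log(qn)\}$. We use two standard facts. First, there is an array of index $1$ over every prime power alphabet of size $p\ge n$~\cite{RT}. Its rows correspond to the polynomials over $\FF_p$ of degree less than $t$, and its blocks list their first $r$ Taylor coefficients at $n$ distinct points. The defining property follows from Hermite interpolation. Second, given two arrays with the same $n,r,t$, pairing each row of one entrywise with each row of the other gives an array in which both the alphabet sizes and the indices are multiplied.

Write $q=q_0q_1$, where $q_1$ is the product of those prime powers in the factorisation of $q$ that are at least $n$. By these two facts, it suffices to find an array of index $\lambda$ on $q_0$ symbols. This is trivial if $q_0=1$. Otherwise we apply~\eqref{eq:lambda} with $q_0$ in place of $q$. The number $q_0$ divides $\operatorname{lcm}(1,\dots,n)$, which is at most $3^n$ by~\cite{Han}. Hence $\log(q_0n)\le3\min\{n,\log(qn)\}$, and the theorem follows.\qed

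\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

We keep the notation $\Gamma$, $X$, $\mu$, and $\equiv$, now without assuming that $r\le t$. As in~\cite{HS}, we start from a Reed--Solomon code and replace one exceptional field element in each column by a uniformly random symbol. The saving comes from mapping the other elements by a homomorphism and discarding the zero word.

Choose distinct elements $\alpha_u\in\FF_p$ for $u\in\Gamma$ and a surjective homomorphism $\chi\colon\FF_p^*\to\ZZ_q$. For a polynomial $g$ over $\FF_p$ of degree less than $t$, let $\eta_g$ be the uniform probability measure on
\[
\{x\in X:x_u=\chi(g(\alpha_u))\text{ whenever }g(\alpha_u)\ne0\}.
\]
If $g$ is uniformly random, then any $t$ of the values $g(\alpha_u)$ are independent and uniform. If $x$ is then drawn from $\eta_g$, the corresponding coordinates of $x$ are independent and uniform as well. Hence $\sum_g\eta_g\equiv p^t\mu$. Since $\eta_0=\mu$, we obtain
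\[
\sum_{g\ne0}\eta_g\equiv(p^t-1)\mu.
\]
The kernel of $\chi$ has order $(p-1)/q$ and acts freely on the nonzero polynomials by scalar multiplication, and $\eta_g$ is constant on each orbit. If $G$ is a set of orbit representatives, it follows that
\[
Y=\sum_{g\in G}q^{t-1}\eta_g\equiv q^t\,\frac{p^t-1}{p-1}\,\mu.
\]
Each $g\in G$ has at most $t-1$ roots, so $q^{t-1}\eta_g$ has nonnegative integer coefficients. Thus $Y$ is an array of the stated index. For fixed $q$, the prime number theorem for arithmetic progressions allows us to take $p=(1+o(1))nr$, which gives the last assertion.\qed

\end{document}
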